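# The Veech dichotomy without the lattice property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We exhibit a pentagon whose billiard flow satisfies the Veech dichotomy although it is not a lattice polygon. This answers a question left open by Cohen and Weiss. We also find half-translation surfaces that satisfy the dichotomy and do not cover any lattice surface. They give convex non-lattice quadrilaterals in which every billiard trajectory is periodic or uniformly distributed. Finally, for all surfaces with rank one orbit closure, in every genus, we prove that the dichotomy is equivalent to an isoperimetric condition, the absence of bottlenecks.

## 1. Introduction

A *flat surface* is a closed connected translation or half-translation surface, with a nonempty finite set Σ containing its cone points. A direction is *periodic* if the surface is a union of cylinders and saddle connections in that direction. It is *uniquely ergodic* if averages of any continuous function over straight segments in that direction tend uniformly to the area average as the length tends to infinity. A surface satisfies the *Veech dichotomy* if every direction is periodic or uniquely ergodic.

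### Previous results

Veech [Ve] proved the dichotomy for lattice surfaces. The following is known about the converse.

- Strengthenings of the periodic alternative characterize lattice surfaces. Smillie and Weiss [SW1] proved this for uniform complete periodicity. For complete parabolicity it was proved by Lanneau, Nguyen and Wright [LNW] in rank one, and by Gottlieb Fenves [GF] in general.
- For translation surfaces of genus two, the dichotomy implies the lattice property (McMullen [Mc2], Cheung and Masur [CM]).
- A cover of a lattice surface branched over a single point satisfies the dichotomy, and need not be a lattice surface [SW2]. Certain double covers with two branch points do not satisfy it [CHM].
- Lanneau and Nguyen [LN] found non-lattice surfaces in 𝒬(3,2,−1) and 𝒬(8), not arising from covers, on which every direction is periodic or *minimal*. Their theorem does not give unique ergodicity.
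- Cohen and Weiss [CW] found non-lattice *immersed* polygons satisfying the dichotomy, and left open whether a genuine polygon exists. Cohen [Co] showed that the one-branch-point construction gives none from the lattice polygons then known.

This leaves three questions. Does the dichotomy characterize lattice polygons? Does it always come from a lattice surface? What geometric property does it express?

### New results

**Theorem A.** *Let n ≥ 5 be odd and k = tan(π/n). Let Pₙ be the pentagon with consecutive vertices (0,0), (1,0), (0,k), (−1,0), (0,−k). Its unfolding satisfies the Veech dichotomy and is not a lattice surface. For n = 5, every saddle connection direction is moreover periodic.*

The pentagon is a rhombus with one quarter removed. Its unfolding covers a lattice surface. The next examples do not.

**Theorem B.** *Let t ∈ (0,1) be irrational with t + 1/t ∈ ℚ. Let Tₜ be the trapezoid with vertices (√3,0), (0,1), (0,t), (t√3,0). Let Xₜ be its unfolding, and Zₜ the quotient of Xₜ by the rotation through π.*

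*(a) The half-translation surface Zₜ satisfies the Veech dichotomy. Hence every billiard trajectory in Tₜ that avoids the vertices is periodic or uniformly distributed in Tₜ.*

*(b) Neither Xₜ nor Zₜ is a lattice surface, or a branched cover of one.*

*(c) Xₜ has uncountably many minimal non-ergodic directions.*

These values of t are dense in (0,1). By (a) and (c), non-periodic trajectories always equidistribute in position, but need not equidistribute jointly in position and velocity. In Theorem A they do both.

A family of flat surfaces of area one *has a bottleneck* if it contains a sequence Zₙ of bounded diameter, with polygonal subsets Aₙ ⊂ Zₙ, such that

length(∂Aₙ) → 0 and area(Aₙ) → α ∈ (0,1).

Rank one is recalled in §4. It includes all branched covers of lattice surfaces, with arbitrary branch points, and all genus two and Prym eigenforms.

**Theorem C.** *Let X be a flat surface of area one whose GL₂⁺(ℝ)-orbit closure M has rank one. The following are equivalent.*

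1. *X satisfies the Veech dichotomy.*
2. *Every minimal direction on X is uniquely ergodic.*
3. *Only countably many directions on X are non-ergodic for the area measure.*
4. *The orbit SL₂(ℝ)·X has no bottleneck.*
5. *Every surface in M satisfies the Veech dichotomy.*

An orbit closure of higher rank contains a surface with a cylinder in a non-periodic direction [Wr, Theorem 1.7]. This gives the following.

**Corollary D.** *An orbit closure consists entirely of surfaces satisfying the Veech dichotomy if and only if it has rank one and its area-one locus has no bottleneck.*

I do not settle whether an individual surface of higher rank can satisfy the dichotomy. Nor do I settle whether every *translation* surface satisfying it covers a lattice surface.

Section 2 adapts Masur's criterion [Ma], in the spirit of [SW2]. Section 4 uses pairs of cylinder decompositions as in [SW1]. Section 6 builds on the summable area exchanges of [MS] and the irrational twists of [CHM]. Its main new ingredient is Lemma 7, which works for any number of relative periods.

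Throughout, gₜ = diag(eᵗ, e⁻ᵗ).

## 2. Connected limits

Let Zₙ be flat surfaces of area one. Let U be a possibly incomplete half-translation surface of area one without cone points. We say that Zₙ *converges tamely* to U if the following hold.

- **(T1)** There are piecewise smooth embeddings φₙ: Uₙ → Zₙ∖Σ, where the open sets Uₙ increase to U, whose derivatives in flat charts tend locally uniformly to ±Id.
- **(T2)** For every δ > 0 there is a compact U′ ⊂ U such that, for large n, every straight unit segment in Zₙ has length at most δ outside φₙ(U′).

Tame convergence is preserved when a convergent sequence of matrices in SL₂(ℝ) is applied.

**Lemma 1.** *Suppose Zₙ converges tamely to a connected U.*

*(a) There are no polygonal Aₙ ⊂ Zₙ with length(∂Aₙ) → 0 and area(Aₙ) → α ∈ (0,1).*

*(b) If Zₙ = g_{tₙ}X with tₙ → ∞, then the vertical direction on X is uniquely ergodic.*

*Proof.* Consider small closed rectangles B ⊂ U with horizontal and vertical sides, together with any copies Bₙ ⊂ Zₙ such that φₙ⁻¹(Bₙ) → B. We use the following principle.

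(∗) Let Fₙ be uniformly bounded functions on Zₙ. Suppose that for each such sequence Bₙ there are constants mₙ(B) with ‖Fₙ − mₙ(B)‖ → 0 in L¹(Bₙ). Then ‖Fₙ − mₙ(B)‖ → 0 in L¹(Zₙ).

Indeed, mₙ(B) − mₙ(B′) → 0 when B and B′ overlap. By connectedness this holds for all B and B′. Finitely many rectangles cover all but an arbitrarily small area of U, which proves (∗).

(a) By the relative isoperimetric inequality in a rectangle, (∗) applies to the indicator functions of Aₙ. These are therefore asymptotically constant in L¹, so α ∈ {0,1}.

(b) Let f be continuous on X, and let f* be its Birkhoff average along vertical leaves. Regard both as functions on Zₙ. Seen in X, the rectangle Bₙ has height tending to infinity and width tending to zero. By uniform continuity, the averages of f over its vertical fibres all lie within o(1) of one number mₙ(B).

For almost every point p, averages over long vertical segments containing p tend to f*(p). By dominated convergence, ‖f* − mₙ(B)‖ → 0 in L¹(Bₙ). Now (∗) gives mₙ(B) → ∫f.

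Fix δ > 0 and take U′ as in (T2). Fix a sufficiently small η > 0 with 1/η an integer. By compactness and the preceding paragraph, the averages of f over vertical segments of length η meeting φₙ(U′) tend uniformly to ∫f.

Cut a vertical unit segment of Zₙ into pieces of length η. The pieces missing φₙ(U′) have total length at most δ. So the average over the unit segment is within 2δ‖f‖∞ + o(1) of ∫f. Finally, cut long vertical segments of X into pieces of length e^{tₙ}, with n large and fixed. ∎

## 3. Proof of Theorem A

A point of a lattice surface is *periodic* if its orbit under the affine group is finite.

**Proposition 2.** *Let X → X₀ be a translation cover of a lattice surface, with exactly m non-periodic branch points. If it is totally ramified over at least m+1 periodic points, then X satisfies the Veech dichotomy.*

*Proof.* Mark the periodic branch points on X₀. It remains a lattice surface. Consider a direction, which we make vertical. If it is periodic on X₀, it is periodic on X.

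Otherwise it is not a cusp direction. So g_{tₙ}X₀ converges to some Y₀ in the stratum of marked surfaces, for some tₙ → ∞. In particular the marked points stay distinct. Pass to a subsequence along which the other m branch points converge. Let F ⊂ Y₀ consist of their limits, the marked points and the cone points.

Let d be the degree. Outside small discs about F, the covers are unramified for large n, so they are given by homomorphisms π₁(Y₀∖F) → S_d. Along a subsequence the homomorphism is constant, and defines a cover U → Y₀∖F.

The surfaces g_{tₙ}X converge tamely to U. Here (T2) holds because a unit segment spends length O(δ) within distance δ of F. One of the m+1 totally ramified points is not among the m limits. Hence the monodromy contains a d-cycle, and U is connected. Apply Lemma 1(b). ∎

The pentagon Pₙ is tiled, by reflections, by three copies of the right triangle with an angle π/n. The pentagon and the triangle have the same linear reflection group. So the unfolding X of Pₙ is a degree three cover of the unfolding X₀ of the triangle. The surface X₀ is Veech's double regular n-gon, a lattice surface. The angles of Pₙ give the ramification.

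- The angle 3π/2 gives cone angle 6π. So the cover is totally ramified over the n midpoints of the sides. These are Weierstrass points, hence periodic.
- The angles π/n and 2π/n give cone angles 2π and 4π, since n is odd. So the cover is branched over the centres of the two n-gons.
- The angles (n−2)π/n and (n−2)π/2n both give cone angle 2(n−2)π. So the cover is unramified over the cone point of X₀.

Proposition 2 applies, since m ≤ 2 < n.

The centres are not periodic, by a result of Hubert and Schmidt (see [CW, §3]). For n = 5 this is immediate: in the direction of a side, a centre divides the height of its cylinder in the irrational ratio cos(π/5) : cos(2π/5). A cover of X₀ branched over a non-periodic point is not a lattice surface [CW, Proposition 2.1(c)].

Finally let n = 5, and place the vertices of one pentagon of X₀ at the fifth roots of unity. Every saddle connection of X then has holonomy in ℚ(e^{2πi/5}). All such directions are periodic on the double pentagon (Leutbecher; see [Mc1, Appendix]), and hence on X. ∎

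## 4. Rank one: no bottleneck implies the dichotomy

### Background

For a half-translation surface Z, let (Ẑ,ω) be its orientation double cover, and Σ̂ the preimage of Σ. Orbit closures are taken for Ẑ, and cohomology classes are anti-invariant classes in H¹(Ẑ,Σ̂). For a translation surface put Ẑ = Z. The points of Σ̂ are labelled.

By [EMM], an orbit closure M is an immersed manifold, locally defined by real linear equations in period coordinates. It has *rank one* if its tangent space is the complexification of

ℝ Re ω ⊕ ℝ Im ω ⊕ R,

where R consists of purely relative classes. An element r ∈ R is given by a function on Σ̂, through r(σ) = r(end of σ) − r(start of σ). The space R is constant on M. Deformations in R⊗ℂ preserve absolute periods and area.

From now on M has rank one. Call a periodic direction *stable* if R vanishes on its saddle connections. Outside a countable union of hypersurfaces in M, all periodic directions are stable.

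Suppose the horizontal direction is stable, with cylinders of circumferences cᵢ and heights hᵢ. The classes in

V = ℝ Im ω ⊕ R

vanish on horizontal saddle connections. So a class ξ ∈ V is determined by its values ξᵢ on arcs crossing the cylinders. For example, Im ω = (hᵢ). Adding ξ to Re ω twists the cylinders, and adding it to Im ω changes their heights. Both deformations stay in M, as long as the heights stay positive.

We use four known facts.

- **(F1)** On any surface in M, every direction containing a cylinder is periodic [Wr, Theorem 1.5].
- **(F2)** Ratios of circumferences of parallel cylinders on surfaces in M lie in a finite set [MW, Theorem 5.1].
- **(F3)** In the coordinates ξᵢ/cᵢ, the space V belongs to a finite list, depending on M, of subspaces defined over ℚ [MW, Theorem 5.1].
- **(F4)** Every area-one surface in a given stratum has a cylinder of circumference at most a constant L (see [Vo]).

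By (F3), the set Λ = {ξ ∈ V : ξᵢ ∈ cᵢℤ for all i} is a lattice in V. Twisting by an element of Λ is a product of full Dehn twists. For a stable vertical direction we write V′ and Λ′.

Below, γ×σ is the determinant of the holonomy vectors of γ and σ.

**Lemma 3.** *There is κ > 0 with the following property. Let Z ∈ M have area one, let γ be a regular closed geodesic on Ẑ, and let σ be a transverse straight segment with both endpoints on γ. Then |γ×σ| ≥ κ.*

*Proof.* Close σ up along γ, and perturb it to a closed curve β everywhere transverse to the direction of γ. This configuration persists under small deformations of Z. So we may assume that the direction of γ is stable, and also horizontal. Let c be the length of γ.

By (F3) there is η ∈ V with 1 ≤ ηᵢ/cᵢ ≤ K for all i, where K depends only on M. Write η = s Im ω + r with r ∈ R. Since r preserves area, s = Σcᵢηᵢ. By (F2), s ≤ K′c². Orient β upwards. Then

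c ≤ η(β) = s Im ω(β) ≤ K′c² Im ω(β).

So |γ×σ| = c Im ω(β) ≥ 1/K′. ∎

**Lemma 4.** *On area-one surfaces in M of bounded diameter, cylinder circumferences are bounded below. There is also ε₀ > 0 such that, on any area-one surface in M, all cylinders of circumference less than ε₀ are parallel.*

*Proof.* Suppose there is a cylinder of circumference ε. By (F1) and (F2), boundedly many parallel cylinders of circumference O(ε) fill the surface. One of them has height at least a constant times 1/ε. This proves the first claim.

Any other periodic direction has a closed leaf crossing this tall cylinder. By (F2), all its circumferences are at least a constant times 1/ε. This proves the second claim. ∎

### Patterns of rectangles

If the horizontal and vertical directions are both periodic, their cylinders cut Z into rectangles. We call the combinatorial gluing data the *pattern*. Let Nᵢⱼ be the number of rectangles common to horizontal cylinder i and vertical cylinder j. If the vertical cylinders have widths wⱼ and circumferences dⱼ, then

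c = Nw and d = Nᵀh.

The *cylinder graph* has the cylinders as vertices, with i joined to j when Nᵢⱼ > 0.

**Lemma 5.** *Let Zₙ ∈ M have area one and cylinder circumferences bounded below. After passing to a subsequence and applying a convergent sequence in SL₂(ℝ), the Zₙ are horizontally and vertically periodic with one pattern, and their heights and widths converge.*

*Call a cylinder **fat** if its limiting height or width is positive, and **thin** otherwise. If the graph spanned by the fat cylinders is connected, then Zₙ converges tamely to a connected surface. Otherwise the family {Zₙ} has a bottleneck.*

*Proof.* By (F4), Zₙ has a regular closed geodesic γ of length at most L. Stretch its direction by a bounded amount, so that all parallel cylinders have circumference greater than L. Applying (F4) again gives a transverse closed geodesic γ′ of bounded length on Zₙ.

Some closed leaf parallel to γ′ crosses γ. So Lemma 3 and (F2) bound |γ×γ′| below. Hence a bounded matrix makes γ horizontal and γ′ vertical. All cᵢ and dⱼ are bounded above and below, and Lemma 3 bounds the Nᵢⱼ. Only finitely many patterns can therefore occur, and the first claim follows.

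Every cylinder meets a fat transverse cylinder, since circumferences are bounded below. Take the limits of the rectangles lying in two fat cylinders, and remove their corners. Glue each to the next such rectangle in its row and in its column. This gives a surface U of area one, which is connected exactly when the fat graph is.

On Zₙ, consecutive rectangles of this kind are separated only by strips whose thickness tends to zero. This gives (T1). By Lemma 3, a unit segment crosses cylinders a bounded number of times, so it passes through boundedly many rectangles. It thus spends length O(δ) within distance δ of the corners. This gives (T2).

If the fat graph is disconnected, let Aₙ be the union of the closed cylinders in one component. A fat cylinder lies either inside Aₙ or outside it. So ∂Aₙ consists of rectangle sides that cross thin cylinders, and its length tends to zero. The area of Aₙ tends to a number in (0,1), and the diameters are bounded. ∎

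### Proof of (4) ⇒ (5) in Theorem C

Nearby surfaces in a stratum are bi-Lipschitz with constant close to one. So (4) is equivalent to the absence of a bottleneck in the area-one locus of M.

Let Z ∈ M have area one and non-periodic vertical direction. By (F1), Z has no vertical cylinder. Suppose that, for all large t, the surface gₜZ has a cylinder of circumference less than ε₀. By Lemma 4, the direction of this cylinder on Z is locally constant in t, hence constant. This is impossible, because gₜ eventually lengthens every non-vertical vector.

So Lemma 5 applies to g_{tₙ}Z for some tₙ → ∞. There is no bottleneck, so the limit is connected. Lemma 1(b) gives unique ergodicity. ∎

The implications (5) ⇒ (1) ⇒ (2) are immediate. Also (2) ⇒ (3), because a non-minimal direction contains a saddle connection. It remains to show that a bottleneck produces uncountably many non-ergodic directions on X.

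## 5. Coordinates at a bottleneck

Fix a norm on R. Given a cone Ω ⊂ R, write

Q_ε = {(x,y) ∈ Ω×Ω : |x| < ε, |y| < ε}.

It will be important that x and y range over the same cone.

**Proposition 6.** *Suppose the area-one locus of M has a bottleneck. Then R ≠ 0, and there are classes a and b, a nonempty open convex cone Ω ⊂ R, a number ρ > 0, and a continuous family of area-one surfaces Z(x,y) ∈ M, for (x,y) ∈ Q_ρ, with the following properties.*

*(a) Re ω = a + x and Im ω = b + y.*

*(b) The horizontal and vertical directions are stable, with a fixed pattern. The heights are bᵢ + yᵢ and the widths are aⱼ + xⱼ, where bᵢ, aⱼ ≥ 0.*

*(c) The fat cylinders, meaning those with bᵢ > 0 or aⱼ > 0, span a disconnected graph.*

*(d) μb ∈ Λ and μ′a ∈ Λ′ for some μ, μ′ > 0.*

*(e) The family extends in M to x = 0. The vertical cylinders of Z(0,y) are exactly the fat ones. In particular, the fat vertical cylinders and all the horizontal cylinders together span a connected graph.*

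*Proof.* Perturb a bottleneck sequence so that all its periodic directions are stable. Apply Lemmas 4 and 5. By Lemma 1(a), the fat graph is disconnected.

By (F2) and (F3), we may assume that V and V′, viewed as spaces of height and width vectors, do not depend on n. They then contain the limiting height and width vectors. Fix one surface Z of the sequence. Perturb these two limiting vectors, keeping their supports, so that they lie in Λ⊗ℚ and Λ′⊗ℚ. After positive rescaling they have the form

b = Im ω − y₀ and a = Re ω − x₀, with x₀, y₀ ∈ R.

There are thin cylinders, so R ≠ 0. The class y₀ is positive on the thin horizontal cylinders.

Let x ∈ R be arbitrary, and let y ∈ R satisfy bᵢ + yᵢ > 0 for all i. Twisting the horizontal cylinders of Z and changing their heights gives a surface Z(x,y) ∈ M satisfying (a). Its horizontal direction is stable. Its vertical measured foliation depends only on x.

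For x = tx₀ with 0 < t ≤ 1, the original pattern persists, with widths a + tx₀. Letting t → 0 shows that the fat vertical cylinders fill Z(0,y), with unchanged intersection numbers. This gives (e).

For all small x these cylinders persist and stay vertical. So the vertical direction of Z(x,y) is periodic, by (F1). A vertical saddle connection σ misses the cores of the fat vertical cylinders, so a(σ) = 0. Since (a+x)(σ) = 0, also x(σ) = 0.

Choose an open convex cone Ω whose elements are positive on the thin horizontal cylinders. Choose it to avoid each subspace {r ∈ R : r(p) = r(q)}, for p, q ∈ Σ̂, that is not all of R. For x ∈ Ω, the equality x(σ) = 0 then forces R to vanish on σ.

So the vertical direction is stable on Q_ρ for small ρ. The pattern is therefore locally constant on the convex set Q_ρ, hence constant. The class a vanishes across any vertical cylinder other than the original fat ones, since such a cylinder misses their cores. The fat graph is thus unchanged, and (b), (c) and (d) follow. ∎

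The circumferences, and the lattices Λ ⊂ V = ℝb ⊕ R and Λ′ ⊂ V′ = ℝa ⊕ R, do not depend on z = (x,y).

Fix a component of the fat graph. On Z(z), let A(z) be the union of its horizontal cylinders, and A′(z) the union of its vertical cylinders. A rectangle lying in just one of these sets belongs to a thin cylinder. So there is α ∈ (0,1) with

area(A(z) △ A′(z)) = O(|z|) and area A(z) = α + O(|z|).  (5.1)

## 6. A bottleneck produces non-ergodic directions

Keep the notation of §5, with M the orbit closure of X. The family Z(z) is a transversal to the SL₂(ℝ)-orbits in the area-one locus of M. Hence

D = {z ∈ Q_ρ : Z(z) ∈ SL₂(ℝ)·X}

is dense in Q_ρ.

Vectors and subspaces of V are called *rational* if they are rational with respect to Λ. Let R₀ be the largest rational subspace of R. **If R₀ ≠ R, shrink Ω so that it is disjoint from R₀.**

### Moves

For s > 0 and r ∈ R, define

- a *horizontal move* (x,y) ↦ (x + sy − r, y), whenever sb + r ∈ Λ;
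- a *vertical move* (x,y) ↦ (x, y + sx − r), whenever sa + r ∈ Λ′.

The horizontal shear with parameter s twists the horizontal cylinders by s(b+y). This differs from sy − r by full Dehn twists. So if a horizontal move takes z ∈ Q_ρ to z′ ∈ Q_ρ, there is an affine homeomorphism Z(z) → Z(z′) whose derivative is this shear. It takes A(z) to A(z′). Likewise a vertical move is realized by a vertical shear taking A′(z) to A′(z′). In particular, moves within Q_ρ preserve D.

Kronecker's theorem gives the following statement and its vertical analogue.

**(K)** Let T be the smallest rational subspace containing b + y. For every v ∈ T∩R there are horizontal moves with s → ∞ and sy − r → v.

Indeed, there are s′ → ∞ and sb + r ∈ Λ with s′(b+y) − (sb+r) → v. Comparing coefficients of b gives s′ − s → 0, and (K) follows.

**Lemma 7.** *There is a constant K such that the following holds whenever Kε ≤ ρ. For every z₀ ∈ D∩Q_ε and every δ > 0, some sequence of at most K moves, staying in Q_{Kε}, takes z₀ into Q_δ.*

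*Proof.* Let E_k be the closure in Q_{kε} of the set of points reached from z₀ by at most k moves that stay in Q_{kε}. Moves are continuous and Q_{kε} is open. So if moves take a point of E_k arbitrarily close to a point of Q_{k′ε}, with k′ > k, then the latter point lies in E_{k′}. All values of k below are bounded independently of z₀, ε and δ.

Let z = (x,y) ∈ D, and let S ⊂ R be a subspace. Call (z,S) *attained at level k* if E_k contains a neighbourhood of z in z + S×S. The pair (z₀,0) is attained at level 1.

**Step 1: enlarging S.** Suppose (z,S) is attained at level k. Let T be the smallest rational subspace containing b + y and S, and put S⁺ = T∩R. We claim that

E_{k+2} ⊃ (z + S⁺×S⁺) ∩ Q_{kε}.  (6.1)

There are only countably many rational subspaces. So for almost every y′ ∈ y + S, the smallest rational subspace containing b + y′ is T. Apply (K) at the points (x,y′), and let y′ → y. This shows that E_{k+1} contains every (x′,y) ∈ Q_{kε} with x′ ∈ x + S⁺.

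For almost every such x′, the smallest Λ′-rational subspace containing a + x′ contains S⁺. The vertical version of (K), followed by taking the closure, gives (6.1).

Note that S⁺ ⊃ S, with equality exactly when ℝ(b+y) + S is rational.

**Step 2: the induction.** Suppose (z,S) is attained. If x, y ∈ S, then (6.1) puts tz in E_{k+2} for all 0 < t ≤ 1, and we are done.

Otherwise we use the linear moves given by Proposition 6(d):

P(x,y) = (x + μy, y) and P′(x,y) = (x, y + μ′x).

They map Ω×Ω into itself and preserve S×S. So they take attained pairs to attained pairs, multiplying the level by at most a constant. Applying P′ if necessary, we may assume y ∉ S.

Put λ = μμ′. Consider the six points P′ʲPⁱz, with i ∈ {0,1,2} and j ∈ {1,2}. Their second coordinates are

yᵢⱼ = y + jμ′x + ijλy.

If one of the spaces Tᵢⱼ = ℝ(b + yᵢⱼ) + S is not rational, Step 1 gives an attained pair with a strictly larger subspace. This can happen at most dim R times. It therefore suffices to derive a contradiction from the assumption that all six spaces are rational.

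**Step 3: consequences of rationality.** Since y ∉ S, we have S = T₀₁ ∩ T₁₁. So S is rational, and we work in V/S.

Suppose u and v are independent vectors, and each of u, u+v, u+2v spans a rational line. Then tu and tv are rational for some t ≠ 0. This is because the unique linear relation among rational generators of the three lines has rational coefficients.

Apply this with u = b + y + jμ′x and v = jλy, for j = 1 and j = 2. The two scalars are commensurable, since each makes λy rational. So there is a single t ≠ 0 such that

t(b+y), tμ′x and tλy

are rational in V/S. The vectors μb and tλy are rational and independent, and

t(b+y) = (t/μ)·μb + (1/λ)·tλy.

Hence t/μ and λ are rational numbers. We conclude that

λ ∈ ℚ, and x and μy are rational modulo S.  (6.2)

In particular ℝy + S is a rational subspace of R, so y ∈ R₀. But y ∈ Ω. By our choice of Ω, the whole space R is rational.

**Step 4: contradiction with density.** Since R is rational, we can choose h ∈ b + R with positive entries and μh rational. The diagonal matrices

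Δ = diag(μhᵢ/cᵢ) and Δ′ = diag(μ′aⱼ/dⱼ)

have rational entries. From c = Na and d = Nᵀh we obtain

λc = NΔ′NᵀΔ c.

The matrix on the right is rational and nonnegative. It is irreducible by Proposition 6(e). Since c is positive, λ is its Perron eigenvalue, which is simple. As λ ∈ ℚ, the vector c is proportional to a vector with rational entries.

Rescale the two coordinate axes so that all cᵢ ∈ ℚ and μ = 1. This preserves (6.2), and the area plays no further role in this step. Rationality in V now means rationality as a cohomology class. The vectors b, h, d = Nᵀh and a = Δ′d/λ all have rational entries. So a and b are rational cohomology classes.

Choose an integral relative cycle σ on which S vanishes but R does not. By (6.2), the holonomy of σ on Z(z) lies in ℚ². The absolute periods form a lattice in ℚ². So for some integer m ≥ 1, the vector m·hol(σ) is an absolute period.

This property depends only on ∂σ and is invariant under GL₂⁺(ℝ). It therefore holds at every point of D. But the absolute periods are constant on Q_ρ, while hol(σ) is a nonconstant affine function there. This contradicts the density of D. ∎

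### Proof of (3) ⇒ (4) in Theorem C

Suppose there is a bottleneck. Given any sequence of directions θ₁, θ₂, …, we find a non-ergodic direction different from all of them.

Put εₙ = 2⁻ⁿρ/K. Replacing X by a surface in its orbit, assume X = Z(z₁) with z₁ ∈ D∩Q_{ε₁}. Stage n starts at a point zₙ ∈ D∩Q_{εₙ} and has two parts.

- Make a horizontal move with very large s, and then a vertical move. By (K) with v = 0, both can be chosen to stay in Q_{εₙ}.
- Use Lemma 7 to reach a point zₙ₊₁ ∈ D∩Q_{εₙ₊₁}.

Each surface along the way is identified with X by an area-preserving affine map.

Pull back to X the closed interval of directions of nonpositive slope, whose endpoints are the horizontal and the vertical. Since all shear parameters are positive, these intervals are nested. A horizontal move with large s shrinks the interval into an arbitrarily small neighbourhood of its horizontal endpoint. The next vertical move removes that endpoint. So we can ensure that θₙ lies outside the interval after stage n.

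Now pull the sets A(z) back to X. A horizontal move leaves the set unchanged. A vertical move leaves A′(z) unchanged, so at stage n it changes A(z) by area O(εₙ), by (5.1). Each stage has at most K+2 moves. The sets therefore converge in measure to a set A∞ of area α ∈ (0,1).

Each set is invariant under the flow in the corresponding pulled-back horizontal direction. Let θ be a limit point of these directions. It lies in all the nested intervals, so θ ≠ θₙ for every n. For a fixed time, the straight-line flows act unitarily on L²(X̂), and depend strongly continuously on the direction. Hence A∞ is invariant in direction θ, and θ is not ergodic.

This completes the proof of Theorem C. ∎

## 7. The stratum 𝒬(3,2,−1)

**Proposition 8.** *Every surface in 𝒬(3,2,−1) with rank one orbit closure satisfies the Veech dichotomy.*

*Proof.* Let q, p and o be the cone points, of angles 5π, 4π and π. On the double cover, q and o have one preimage each. The point p has two preimages p⁺ and p⁻, each of angle 4π. The anti-invariant purely relative classes are spanned by the function u with u(p^±) = ±1 and u(q) = u(o) = 0.

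By Theorem C it suffices to exclude a bottleneck. Suppose there is one, and apply Proposition 6. Then R = ℝu, and we may assume u ∈ Ω. Consider Z(0,εu) for small ε > 0.

Let Γ be the boundary of the union of the closed vertical cylinders in one component of the fat graph. It is a nonempty union of vertical saddle connections, with even valence at each vertex.

An edge of Γ crosses no fat horizontal cylinder, since that cylinder would connect the vertical cylinders on its two sides. So b vanishes on the edges of Γ. An upward-oriented lift σ of an edge therefore has length εu(σ), and u increases strictly along it.

It follows that every edge of Γ has an end at p. Moreover, each end at p lifts to a prong arriving at p⁺ from below. There are exactly two such prongs, and they divide the angle at p into 2π + 2π.

Since valences are even and o has only one vertical prong, there are two cases. Either Γ is a loop at p, or Γ consists of two edges of length ε from p to q. In both cases Γ is a separating simple closed curve. Let F be the side not containing o, and g its genus. By Gauss–Bonnet,

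Σ_{interior points} (angle − 2π) + Σ_{corners} (angle − π) = 2π(2g−1) ≡ 2π mod 4π.

If Γ is a loop, the left side is 4π or π, according as q lies in F or not. Both are impossible.

If Γ has two edges, the left side equals the angle of F at q. That angle is less than 5π, so it equals 2π. The other side of Γ thus has corners of angles 2π and 3π, and contains o. Glue its two boundary edges to each other. The result is a closed half-translation surface whose only cone angles are 3π and π.

This is a torus carrying a quadratic differential with one simple zero and one simple pole. No such differential exists, because an elliptic function cannot have a single simple pole. ∎

## 8. Proof of Theorem B

The trapezoid Tₜ has angles π/6, π/3, 2π/3 and 5π/6. Its unfolding (Xₜ,ωₜ) consists of twelve copies. The four vertices give, respectively, a regular point o, two regular points, two points p^± of angle 4π, and a point q of angle 10π. So Xₜ has genus four.

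Let τ be the rotation of Xₜ through π. It fixes only o and q. Hence Zₜ = Xₜ/τ has genus two and lies in 𝒬(3,2,−1). The anti-invariant part H⁻ of H¹(Xₜ;ℝ) has dimension four.

### Rank one, and part (a)

The following computation is modelled on the treatment of other quadrilaterals in [EMMW].

Identify all the surfaces Xₛ, for 0 < s < 1, topologically. Then [ωₛ] = ξ + sη, where the periods of ξ and η lie in ℚ√3 + ℚi. Write ⟨·,·⟩ for the Hermitian intersection form, normalized so that ⟨ω,ω⟩ is the area. We have three facts.

- The rotation through π/3 multiplies both ξ and η by e^{iπ/3}. So ∫ξ∧η = 0.
- The reflection in the horizontal axis reverses orientation and conjugates both classes. So ⟨ξ,η⟩ is real.
- The area of Xₛ is 6√3(1 − s²).

It follows that, for all real s and s′,

∫(ξ+sη)∧(ξ+s′η) = 0 and ⟨ξ+sη, ξ+s′η⟩ = 6√3(1 − ss′).

Let E ⊂ H⁻ be spanned by Re ωₜ and Im ωₜ. It is defined over the quadratic field ℚ(t), and the Galois conjugate of t is 1/t. The displayed identities show that the conjugate plane E′ is symplectically orthogonal to E. So H⁻ = E ⊕ E′.

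The operator acting by t on E and by 1/t on E′ is rational and self-adjoint. It preserves the Hodge decomposition, since E and its orthogonal complement do. Thus ωₜ is a Prym eigenform for real multiplication by ℚ(t). Such forms lie in closed invariant loci of rank one ([Mc3]; see also [Wr, §1]).

By Proposition 8, Zₜ satisfies the Veech dichotomy. The folding map Xₜ → Tₜ factors through Zₜ and preserves normalized area. This proves (a).

### Part (b)

Rescale Tₜ so that its parallel sides are at distance 1/2. Its shorter parallel side then has length √3ν, where

ν = 2t/(3(1−t)).

The number ν is irrational, while

m := ν(3ν+2) = 4/(3(t + 1/t − 2))

is a positive rational.

Drop perpendiculars from the ends of the shorter parallel side. They cut Tₜ into a rectangle and two right triangles. Unfolding these pieces presents Xₜ as the union of

- a regular hexagon of side 1, with centre o and vertices q;
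- two equilateral triangles of side 1, with vertices p⁺ and p⁻ respectively;
- six untwisted cylinders of circumference 1 and height √3ν, each joining a side of the hexagon to a side of a triangle.

Rotate so that the hexagon has two horizontal sides. Let C₀ be the cylinder attached to its top side. Its modulus is √3ν.

Follow the horizontal leaf at height s√3/2 above o, where 0 < s < 1. It runs for length 2 − s in the hexagon, and for length 2ν across a slanted cylinder. It enters the downward-pointing triangle at relative height {s − ν}, where the braces denote the fractional part, and runs there for length {s − ν}. It then runs for length 2ν across another slanted cylinder, and closes up.

Write ν = k + ν₀, with k ≥ 0 an integer and 0 < ν₀ < 1. The leaves with ν₀ < s < 1 form a cylinder C₁, and those with 0 < s < ν₀ form a cylinder C₂. The cylinder C₁ has height (1+k−ν)√3/2 and circumference 2 + 3ν + k. Therefore

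mod(C₁)/mod(C₀) = (1 + k − ν)/(2(m + kν)).

Since ν is irrational, this ratio could be rational only if k(1+k) + m = 0, which is false. Parallel cylinders on a lattice surface have commensurable moduli [Ve]. So Xₜ is not a lattice surface, and neither is Zₜ.

The surface Xₜ does not cover a torus, because E is not defined over ℚ. By Riemann–Hurwitz, any other translation cover from Xₜ of degree greater than one has a target of genus two and degree at most three. The angle 10π at q would then be 2π, 4π or 6π times a local degree at most three, which is impossible. So Xₜ covers no other translation surface.

A branched cover from Zₜ to a lattice surface would lift to a cover from Xₜ to a lattice translation surface. This proves (b).

### Part (c)

The horizontal cylinders of Xₜ are C₀, C₁, C₂ and their images under τ. Let e₀ be the top side of the hexagon, and e₁ the top side of the downward-pointing triangle. Both have length 1. The description of the leaves above gives the following boundaries, where f and f′ are two further saddle connections.

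| Cylinder | Bottom | Top |
|---|---|---|
| C₀ | e₀ | τe₁ |
| C₁ | f | e₀ and f′ |
| C₂ | f′ and the horizontal diagonal of the hexagon | f and e₁ |

The diagonal has length 2, and τ exchanges its halves. Let Π ⊂ C₂ be a parallelogram whose top is e₁ and whose bottom is one half of the diagonal. By the table, the proper subsurface

C₀ ∪ C₁ ∪ (C₂∖Π) ∪ τΠ

is bounded only by the slanted sides of Π and τΠ. Their common direction is therefore not ergodic.

The orbit of Xₜ is not closed, by (b) and [SW1, Theorem 1.3]. So its orbit closure has R = ℝu, with u as in §7. Adding real multiples of u to ω twists the horizontal cylinders and preserves the table. It varies the slope of Π continuously and nontrivially, while the absolute periods stay fixed.

For all but countably many of these deformations, that slope is not the direction of any absolute period. It is then neither periodic nor ergodic. So condition (5) of Theorem C fails for the translation surface Xₜ, and hence so does condition (3). All but countably many of the resulting non-ergodic directions are minimal. ∎
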